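\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ep}{\epsilon}
\newcommand{\mle}{\hat\theta_T}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Hawkes process and Edgeworth expansion in total variation\\ for the maximum likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the distribution of the maximum likelihood estimator of a multivariate Hawkes process to every order in weighted total variation. The result covers exponential kernels in any dimension and a class of non-Markovian kernels. The expansion is not of the classical form, because a lattice hidden in the likelihood equation produces periodic factors already in the leading term. In particular, the estimator is not asymptotically normal in total variation. We find the exact order of the error of the classical expansion, and show that it remains valid for all Borel sets for functions of the estimator that are transversal to the mean rate.
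\end{abstract}

\section{Introduction}
The self-exciting point process of Hawkes \cite{Hawkes} is a standard model for clustered event times in seismology, epidemiology and finance. Its parameter is usually estimated by the maximum likelihood estimator (MLE) $\mle$. The asymptotic normality of $\hat z_T=\sqrt T(\mle-\theta_0)$ goes back to \cite{Ogata}. The convergence of moments for multivariate exponential kernels is due to \cite{CY}, and \cite{DK} gives recent first-order results for nonlinear processes with compact memory.

To our knowledge, the only higher-order result for the MLE is that of Goda \cite{Goda}, which builds on \cite{SY}. For the one-dimensional exponential model it provides a Gaussian density with a polynomial correction, say $q_T$, such that
\begin{equation}\label{goda}
E[f(\hat z_T)]-\int f(z)q_T(z)\,dz=o(T^{-1/2})
\end{equation}
when $f$ has sufficiently many derivatives of polynomial growth. Confidence regions and tests, however, involve indicator functions. One would therefore like to have (\ref{goda}) for all Borel functions and at all orders.

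We show that this statement is false, and we prove the expansion that replaces it. The obstruction is elementary. For the intensity $\mu+\int\alpha e^{-\beta(t-s)}dN_s$, the well-known identity $N_T=\int_0^T\lambda_t(\mle)dt$ can be written as
\[
T\,m(\mle)=N_T+W_T,\qquad m(\theta)=\frac{\mu}{1-\alpha/\beta},\qquad
W_T=\frac{\hat\alpha}{\hat\beta-\hat\alpha}\int_0^Te^{-\hat\beta(T-s)}dN_s .
\]
Here $N_T$ is an integer and $W_T$ converges in law. The limit is infinitely divisible, so it is never uniform modulo one. Our results are as follows.
\begin{itemize}
\item The law of $\hat z_T$ has an expansion with error $O(T^{-(k+1)/2})$ in weighted total variation, for every $k$. Its terms are Gaussian densities multiplied by polynomials and by periodic functions of $Tm(\theta)$ (Theorem \ref{main}).
\item Over functions with $\Gamma\le k+1$ derivatives, the classical expansion with $k$ correction terms has an error of exact order $T^{-\Gamma/2}$. Over convex sets the exact order is $T^{-1/2}$, and (\ref{goda}) already fails for half-spaces (Corollary \ref{smooth} and Theorem \ref{lower}).
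\item For functions of $\mle$ transversal to $m$, the classical expansion holds at all orders for all Borel sets (Theorem \ref{marginal}). In the model of \cite{Goda} this includes every one or two of $\hat\mu,\hat\alpha,\hat\beta$.
\end{itemize}
For exponential kernels we assume only that the true parameter is interior and subcritical. Other kernels must decay exponentially and satisfy a lower bound. Power-law and compactly supported kernels are not covered.

Periodic corrections for lattice sums originate with Esseen \cite{Esseen}; see \cite{KM,DH} for Markov chains and \cite{GZ} for lattice expansions of Hawkes counts. Our proof adapts several known ideas. We express the law of a slightly smoothed estimator by a Kac--Rice formula, as in \cite{Skov,AFR}. Low frequencies are treated by factorizing the characteristic function of a $1$-dependent sum, in the spirit of \cite{Heinrich}. High frequencies are treated by conditioning as in \cite{GH,Yoshida}, with the lattice directions restricted to a torus. Finally, the smoothing is removed by integrating by parts in the event times; compare \cite{BC,CDP}.

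Section 2 describes the model and its likelihood equation. Section 3 gives the expansion for the smoothed estimator, and Section 4 states the results for the MLE. All proofs are collected in the Appendix.

\section{Hawkes process and its likelihood}
We write $C,c$ for positive constants independent of $T$, and $O(T^{-\infty})$ for a quantity that is $O(T^{-B})$ for every $B$. A prime on a vector or matrix denotes transposition. We put $\T^d=\R^d/\Z^d$ and $\|\nu\|=\sup_{|f|\le1}|\nu(f)|$. The density of $N(0,\Sigma)$ is $\phi(\cdot;\Sigma)$.

\subsection{Definition}
The parameter is $\theta=(\mu,\eta)$ with $\eta=(\alpha,\beta)$. Here $\mu\in(0,\infty)^d$, $\alpha\in(0,\infty)^{d\times d}$, and $\beta$ ranges over an open subset of a Euclidean space. Let $d'=\dim\eta$ and $p=d+d'$. The kernel is the $d\times d$ matrix with entries $h_{ij}(s;\eta)=\alpha_{ij}\tilde h_{ij}(s;\beta)\ge0$. For a configuration $\omega=(\omega^1,\dots,\omega^d)$ of points of $d$ types and an interval $I$, put
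\[
\lambda_t(\theta;\omega)=\mu+\int_{(-\infty,t)}h(t-s;\eta)\,\omega(ds),\qquad
\ell_I(\theta;\omega)=\sum_{i=1}^d\Big(\int_I\log\lambda^i_t\,\omega^i(dt)-\int_I\lambda^i_t\,dt\Big).
\]
The Hawkes process $N$ has no points in $(-\infty,0]$ and has intensity $\lambda_t(\theta_0;N)$ for $t>0$. Write $N_T=N((0,T])\in\Z^d$ and $l_T(\theta)=\ell_{(0,T]}(\theta;N)$. Let $\Theta$ be a compact parameter set with $\theta_0$ in its interior. The MLE $\mle$ is any measurable maximizer of $l_T$ on $\Theta$.

\begin{description}
\item[{[A1]}] The kernel is smooth in $(s,\eta)$ for $s\ge0$. For some $c_0>0$, the kernel and each of its derivatives are $O(e^{-c_0s})$, uniformly on a neighborhood of $\Theta$. The matrix $K(\eta)=\int_0^\infty h(s;\eta)ds$ has spectral radius less than one at $\eta_0$.
\item[{[A2]}] $h(\cdot;\eta)\ne h(\cdot;\eta_0)$ for $\eta\neq\eta_0$, and the $d'$ partial derivatives of $h(\cdot;\eta)$ at $\eta_0$ are linearly independent.
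\item[{[A3]}] There are $n_0$ and $C$ such that, for $\eta$ near $\eta_0$, $L\ge1$ and $a\in\R^d$,
\[
\max_j\max_{s\in E_j}|a'h_{\cdot j}(s;\eta)|\ge e^{-CL}|a|
\]
whenever each of $E_1,\dots,E_d\subset[1,L]$ consists of $n_0$ points at mutual distance at least one.
\end{description}
For $d=1$, [A3] holds if $h(s;\eta)\ge e^{-Cs}$ for $s\ge1$. The \emph{exponential model} is $h_{ij}=\alpha_{ij}e^{-\beta_{ij}s}$ with $2d^2$ free positive parameters. When subcritical, it clearly satisfies [A1] and [A2].

\begin{proposition}\label{expA3}
The exponential model satisfies {\rm[A3]} if $\det\alpha_0\ne0$, and hence always if $d=1$.
\end{proposition}

\noindent\textbf{Standing assumption.} [A1] and [A2] hold, and either [A3] holds or the model is exponential.
\medskip

We use the cluster representation \cite{HO}. Immigrants of type $j$ arrive on $\R$ as independent Poisson processes with rates $\mu_{0,j}$. Independently, every point of type $j$ at time $s$ has children of type $i$ according to a Poisson process with intensity $h_{ij}(\cdot-s;\eta_0)$. Let $N^{[a]}$ be the union of the clusters whose immigrant arrives after time $a$. Then we may take $N=N^{[0]}$, and $\bar N=N^{[-\infty]}$ is the stationary Hawkes process. The clusters of $N$ consisting of a single point form Poisson processes $\Pi=(\Pi^1,\dots,\Pi^d)$ with positive constant rates. They are independent of one another and of $N-\Pi$.

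\subsection{Likelihood equation}
Fix a product $U=U_1\times U_2$ of closed balls centered at $\mu_0$ and $\eta_0$. We take it small enough that $K$ is subcritical on it and that the statements below hold. For $\theta\in U$ define
\[
m(\theta)=(I-K)^{-1}\mu,\qquad w(s;\eta)=(I-K)^{-1}\!\int_s^\infty\! h(u;\eta)du,\qquad
W_t(\eta;\omega)=\int_{(-\infty,t]}\!w(t-s;\eta)\,\omega(ds).
\]
Write $W_T(\eta)=W_T(\eta;N)$ and $W(\eta)=W_0(\eta;\bar N)$. Thus $m$ is the stationary mean rate, and $W_T$ is the expected number of future descendants of the observed points. Direct computation gives
\[
\mu_i\partial_{\mu_i}l_T+\sum_j\alpha_{ij}\partial_{\alpha_{ij}}l_T=N^i_T-\int_0^T\lambda_t^i\,dt,\qquad
N_T-\int_0^T\lambda_t\,dt=(I-K)(N_T+W_T-Tm).
\]
Therefore
\begin{equation}\label{psi}
\psi_T(\theta)=\begin{pmatrix}\psi_T^{(1)}\\ \psi_T^{(2)}\end{pmatrix}
:=\begin{pmatrix}N_T+W_T(\eta)-Tm(\theta)\\ \partial_\eta l_T(\theta)\end{pmatrix}=\Xi(\theta)\,\partial_\theta l_T(\theta).
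\end{equation}
The matrix $\Xi$ is smooth, deterministic and block triangular, with diagonal blocks $(I-K)^{-1}\mathrm{diag}(\mu)$ and $I$. In particular $\det\Xi>0$. Put $J_T(\theta)=\det(-\partial_\theta\psi_T(\theta))$.

\subsection{Cumulants and consistency}
List all partial derivatives of $l_T$ at $\theta_0$ of positive order as $Z_T^1,Z_T^2,\dots$, by increasing order. The first $p$ of them form the score. For an index sequence $\gamma=(a_1,\dots,a_r)$ of length $|\gamma|=r$, let $\kappa[X,Z_T^\gamma]$ be the joint cumulant of $X,Z_T^{a_1},\dots,Z_T^{a_r}$. For $\gamma=\emptyset$ it is $E[X]$. By the moment--cumulant formula,
\begin{equation}\label{G}
\kappa[X,Z_T^\gamma]=E[XG_{T,\gamma}],
\end{equation}
where $G_{T,\gamma}$ is a polynomial in $Z_T^{a_1},\dots,Z_T^{a_r}$ whose coefficients are polynomials in their moments.

\begin{proposition}\label{cum}
{\rm(i)} Every joint cumulant of derivatives of $l_T$ at $\theta$, of any order including zero, equals $\kappa_1T+\kappa_2+O(e^{-cT})$. The constants $\kappa_1,\kappa_2$ are bounded, and the error is uniform, for $\theta$ near $\Theta$.

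{\rm(ii)} $\kappa[f(W_T(\eta)),Z_T^\gamma]$ converges with error $O(e^{-cT})$, uniformly over $\eta\in U_2$ and $1$-Lipschitz $f$ with $|f|\le1$. For $\gamma=\emptyset$ the limit is $E[f(W(\eta))]$.
\end{proposition}

Let $\Y(\theta)=E[\ell_{(0,1]}(\theta;\bar N)]$, and let $g=-\partial_\theta^2\Y(\theta_0)$ be the Fisher information. Given $k\ge0$ and a small $\ep>0$, put
\[
\Omega_T=\Big\{|N_T|\le T^2,\ \max_{j\le k+2}\sup_\Theta|\partial_\theta^j(l_T-T\Y)|\le T^{1/2+\ep}\Big\}.
\]

\begin{proposition}\label{cons}
The matrix $g$ is positive definite, $T^{-1}Var[\partial_\theta l_T(\theta_0)]\to g$, and $P[\Omega_T^c]=O(T^{-\infty})$. For large $T$ the following hold on $\Omega_T$. The map $\psi_T$ is injective on $U$, with $J_T>0$ and $|(\partial_\theta\psi_T)^{-1}|\le C/T$. For $|v|\le1$ the equation $\psi_T(\theta)=v$ has a solution $\theta^v\in U$, and
\[
\theta^0=\mle,\qquad|\theta^v-\theta_0|\le CT^{-1/2+\ep}.
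\]
\end{proposition}
Outside $\Omega_T$ we set $\theta^v=\theta_0$.

\section{Asymptotic expansion for a smoothed estimator}
\subsection{Estimates of characteristic functions}
Fix $A>0$. Let $\Psi=f(W_T(\eta))$, where $0\le f\le T^A$ and $f$ is $T^A$-Lipschitz. The estimates in this subsection are uniform in $f$ and in $\theta=(\mu,\eta)\in U$. Throughout, the constant $C$ in an expression $T^{C\ep}$ depends on neither $\ep$ nor $A$.

Let $Z_T$ be the vector of derivatives of $l_T$ at $\theta_0$ of orders $1,\dots,k+1$. Put $\bar Z=\lim E[Z_T]/T$, $S_T=(Z_T-T\bar Z)/\sqrt T$ and $\Sigma=\lim Var[S_T]$. The matrix $\Sigma$ may be singular.

\begin{proposition}\label{low}
For every polynomial $\pi$ there are polynomials $\pi_{j,\gamma}$ such that, for real $\xi=O(T^\ep)$,
\[
E\big[\Psi\,\pi(S_T)e^{i\xi'S_T}\big]=e^{-\xi'\Sigma\xi/2}\sum_{j=0}^kT^{-j/2}\sum_{|\gamma|\le j}\pi_{j,\gamma}(\xi)\,\kappa[\Psi,Z_T^\gamma]
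+O\big(T^{-\frac{k+1}2+C\ep}E[\Psi]\big)+O(T^{-\infty}).
\]
They depend only on $\pi$ and the constants in Proposition \ref{cum}{\rm(i)}. If $\pi=1$, then $\pi_{0,\emptyset}=1$ and $\pi_{1,(a)}=i\xi_a$.
\end{proposition}

\begin{proposition}\label{high}
Uniformly over $u\in[-\pi,\pi]^d\times\R^{d'}$ with $T^{-1/2+\ep}\le|u|\le T^A$,
\[
E\big[\Psi J_T(\theta)e^{iu'\psi_T(\theta)}\big]=O(T^{-\infty}).
\]
\end{proposition}

\subsection{The expansion}
Write $\theta_z=(\mu_z,\eta_z)=\theta_0+z/\sqrt T$. For a function $r$ on $\T^d\times U_2$ put
\[
[r]_T(z)=r\big(Tm(\theta_z);\eta_z\big)\ \text{ if }\theta_z\in U,\qquad [r]_T(z)=0\ \text{ otherwise}.
\]
Let $\varphi$ be an even smooth probability density supported in the unit ball of $\R^d$ or $\R^{d'}$, according to context. Let $\varphi_\delta$ be its rescaling to the ball of radius $\delta$. On $\R^d$ define
\[
\varphi_\delta^{\rm per}=\sum_{n\in\Z^d}\varphi_\delta(\cdot+n),\qquad
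\rho^\delta_{T,\gamma}(y;\eta)=\kappa\big[\varphi_\delta^{\rm per}(W_T(\eta)-y),Z_T^\gamma\big].
\]

\begin{proposition}\label{moll}
There are polynomials $P_{j,\gamma}$, independent of $T$ and with finitely many nonzero for each $j$, that have the following property. Let $A\ge k+p+1$, $\delta=T^{-A}$ and $\delta_1=\delta^{d'+1}$. Let $V$ be independent of $N$ with density $\varphi_{\delta_1}\otimes\varphi_\delta$. Then the law of $\sqrt T(\theta^V-\theta_0)$ is within $O(T^{-(k+1)/2+C\ep})$, in total variation, of
\[
\phi(z;g^{-1})\sum_{j=0}^kT^{-j/2}\sum_{|\gamma|\le j}P_{j,\gamma}(z)\,[\rho^{\delta_1}_{T,\gamma}]_T(z)\,dz .
\]
Moreover, $P_{0,\emptyset}=1$, $P_{1,(a)}=z_a$ for $a\le p$, and $P_{1,(a)}=0$ for $a>p$.
\end{proposition}

\subsection{Removal of the smoothing}
Let $\mathcal L(X)$ denote the law of $X$.

\begin{proposition}\label{reg}
For every $B$ there is $A$ such that $\sup_{|v|\le T^{-A}}\|\mathcal L(\theta^v)-\mathcal L(\mle)\|=O(T^{-B})$.
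\end{proposition}

\begin{proposition}\label{coef}
There are Borel functions $\rho_\gamma$ on $\T^d\times U_2$ with $\sup_\eta\|\rho_\gamma(\cdot;\eta)\|_{L^1}<\infty$ such that, for every $\gamma$ and $B$, there is $A$ with
\[
\sup_{\delta\le T^{-A}}\int\big|[\rho^\delta_{T,\gamma}-\rho_\gamma]_T(z)\big|(1+|z|)^{-p-1}dz=O(T^{-B}).
\]
For almost every $\eta$, the function $\rho(\cdot;\eta):=\rho_\emptyset(\cdot;\eta)$ is the density of $W(\eta)$ modulo $\Z^d$, and $\rho_\gamma(\cdot;\eta)$ has integral zero for $\gamma\ne\emptyset$. Under {\rm[A3]} this holds for every $\eta$, and $\eta\mapsto\rho_\gamma(\cdot;\eta)$ is continuous in $L^1(\T^d)$.
\end{proposition}

\section{Edgeworth expansion for the maximum likelihood estimator}
For $\Gamma\ge1$ and $L\ge0$, let $\mathscr E(\Gamma,L)$ be the set of $f\in C^\Gamma(\R^p)$ whose partial derivatives of orders $0,\dots,\Gamma$ are bounded in modulus by $(1+|z|)^L$. Let $\mathscr E(0,L)$ be the set of all Borel $f$ with $|f(z)|\le(1+|z|)^L$. Define the periodic and the classical expansions by
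\begin{align*}
q^*_{T,k}(z)&=\phi(z;g^{-1})\sum_{j=0}^kT^{-j/2}\sum_{|\gamma|\le j}P_{j,\gamma}(z)\,[\rho_\gamma]_T(z),\\
q_{T,k}(z)&=\phi(z;g^{-1})\sum_{j=0}^kT^{-j/2}P_{j,\emptyset}(z).
\end{align*}
The second arises from the first on replacing each periodic factor by its mean. Our main result is the following.

\begin{theorem}\label{main}
Under the standing assumption, for every integer $k\ge0$ and every $L\ge0$,
\[
\sup_{f\in\mathscr E(0,L)}\Big|E\big[f\big(\sqrt T(\mle-\theta_0)\big)\big]-\int f(z)\,q^*_{T,k}(z)\,dz\Big|=O\big(T^{-(k+1)/2}\big).
\]
In particular, $q^*_{T,0}=\phi(\cdot;g^{-1})[\rho]_T$ and
\[
q^*_{T,1}(z)=\phi(z;g^{-1})\Big\{\big(1+T^{-1/2}P_{1,\emptyset}(z)\big)[\rho]_T(z)+T^{-1/2}\sum_{a=1}^pz_a[\rho_{(a)}]_T(z)\Big\}.
\]
\end{theorem}

\begin{corollary}\label{smooth}
For all integers $\Gamma,k\ge0$ and every $L\ge0$,
\[
\sup_{f\in\mathscr E(\Gamma,L)}\Big|E[f(\hat z_T)]-\int fq_{T,k}\,dz\Big|=O\big(T^{-\min(\Gamma,k+1)/2}\big).
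\]
Moreover, $P[\hat z_T\in D]-\int_D\phi(z;g^{-1})dz=O(T^{-1/2})$ uniformly over convex Borel sets $D$.
\end{corollary}

Thus the $P_{j,\emptyset}$ are the usual Edgeworth polynomials, which are determined by smooth test functions. Two derivatives suffice for (\ref{goda}), and the error is then $O(T^{-1})$. The next theorem shows that no correction of the normal density that is small in $L^1$ can improve the rates $T^{-\Gamma/2}$ and $T^{-1/2}$. It applies to each $q_{T,k}$ and to the density of \cite{Goda}.

\begin{theorem}\label{lower}
Let $(q_T)$ be any family of functions converging to $\phi(\cdot;g^{-1})$ in $L^1(\R^p)$.
\begin{enumerate}
\item[\rm(i)] For every $\Gamma\ge0$,
\[
\liminf_{T\to\infty}\,T^{\Gamma/2}\sup_{f\in\mathscr E(\Gamma,0)}\Big|E[f(\hat z_T)]-\int fq_T\,dz\Big|>0 .
\]
\item[\rm(ii)] For the half-spaces $D_x=\{z:\partial_\theta m_1(\theta_0)z\le x\}$,
\[
\liminf_{T\to\infty}\,\sqrt T\,\sup_{x\in\R}\Big|P[\hat z_T\in D_x]-\int_{D_x}q_T\,dz\Big|>0 .
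\]
\item[\rm(iii)] Under {\rm[A3]}, $\displaystyle\lim_{T\to\infty}\|\mathcal L(\hat z_T)-N(0,g^{-1})\|=\int_{\T^d}|\rho(y;\eta_0)-1|\,dy>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{marginal}
Let $\Phi:\R^p\to\R^s$ be Borel and smooth near $\theta_0$. Suppose that the derivative of $(m,\Phi)$ at $\theta_0$ has rank $d+s$. Then, for every $k\ge0$,
\[
\sup_{D\ \mathrm{Borel}}\Big|P[\Phi(\mle)\in D]-\int1_D(\Phi(\theta_z))\,q_{T,k}(z)\,dz\Big|=O\big(T^{-(k+1)/2}\big).
\]
\end{theorem}

\begin{example}\rm
In the model of \cite{Goda} we have $m=\mu\beta/(\beta-\alpha)$. Let $\Phi$ be linear and surjective. By Theorems \ref{lower}(ii) and \ref{marginal}, the classical expansion for $\Phi(\hat z_T)$ is valid at all orders in total variation if and only if $\partial_\theta m(\theta_0)$ is not in the row space of $\Phi$. All three partial derivatives of $m$ are nonzero. Hence the classical expansion is valid for any one or two of $\hat\mu,\hat\alpha,\hat\beta$, and invalid for the three together. This is consistent with the good fit of the marginal distributions in the simulations of \cite{Goda}.
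\end{example}

\section{Appendix}
\subsection{Proofs of Section 2}
\begin{proof}[Proof of Proposition \ref{expA3}]
The function $f=a'h_{\cdot j}$ solves $\prod_i(\partial_s+\beta_{ij})f=0$. We claim that any solution satisfies
\begin{equation}\label{ode}
\sup_{[0,1]}|f|\le e^{CL}\max_E|f|
\end{equation}
if $E\subset[1,L]$ consists of $2^d$ points at mutual distance at least one. Let $f_0=f$ and $f_i=(\partial_s+\beta_{ij})f_{i-1}$, so that $f_d=0$. Apply the mean value theorem to $e^{\beta_{ij}s}f_{i-1}$ on disjoint pairs of consecutive points. Inductively, $|f_i|\le e^{CL}\max_E|f|$ at $2^{d-i}$ points of $[1,L]$ at mutual distance at least one. Now solve $(\partial_s+\beta_{ij})f_{i-1}=f_i$ from one of these points, for $i=d,\dots,1$. This gives the same type of bound on all of $[0,L]$, and proves (\ref{ode}). Since $h(0)=\alpha$, we obtain
\begin{equation}\label{detbound}
\max_j\max_{s\in E_j}|a'h_{\cdot j}(s;\eta)|\ge e^{-CL}|a'\alpha|\ge c\,e^{-CL}|\det\alpha|\,|a|.\qedhere
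\end{equation}
\end{proof}

We call a functional $F(\omega)$ \emph{local at time $t$} if it is a component of $\partial_\theta^j\ell_I(\theta;\omega)$ with $I\subset(t-1,t]$, or equals $f(W_t(\eta;\omega))$ with $f$ as in Proposition \ref{cum}(ii).

\begin{lemma}\label{local}
Let $r\ge1$ and let $F$ be local at time $t$. For $L\ge0$ and $-\infty\le a\le t-L$,
\[
\|F(N^{[a]})\|_{L^r}\le C,\qquad\|F(N^{[a]})-F(N^{[t-L]})\|_{L^r}\le Ce^{-cL},
\]
uniformly in $t,a,\theta,I$ and $f$.
\end{lemma}
\begin{proof}
The size of a cluster is the total progeny of a subcritical branching process with Poisson offspring, so it has all moments. Hence so does $\bar N((t-1,t])$. For small $c$, the matrix $\int e^{cs}h(s;\eta_0)ds$ is still subcritical. Therefore the sum of $e^{cs}$ over the points $s$ of a cluster started at zero is integrable, and the duration of a cluster has an exponential tail.

It follows that $N^{[a]}$ and $N^{[t-L]}$ coincide after time $t-L/2$, except on an event of probability $Ce^{-cL}$. Suppose that they coincide and $L\ge2$. Then the two intensities on $(t-1,t]$, their $\theta$-derivatives, and the two values of $W_t$ differ by at most
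\[
C\sum_i\int_{(-\infty,t-L/2]}e^{-c_0(t-s)}\bar N^i(ds).
\]
The intensities are bounded below. So the integrands in $\partial_\theta^j\ell_I$ are smooth functions of these quantities with gradients of polynomial growth. H\"older's inequality gives both bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cum}]
Consider $r$ functionals of $N$, or of $\bar N$, that are local at times $t_1\le\dots\le t_r$. Some gap between consecutive times has length $L\ge(t_r-t_1)/r$. In the functionals after the gap, retain only the clusters whose immigrant arrives after the start of the gap. The two groups become independent, and their joint cumulant vanishes. By Lemma \ref{local}, the original cumulant is $O(e^{-c(t_r-t_1)})$.

Now take a cumulant with at least one entry local at $T$ or $T+1$, the other entries being derivatives of $l_T$. Split each of the latter over the intervals $(T-n-1,T-n]\cap(0,T]$. The terms involving some $n>T/2$ sum to $O(e^{-cT})$. In the other terms we may replace $N$ by $\bar N$, with total error $O(e^{-cT})$. By stationarity we obtain a partial sum of an exponentially convergent series that does not depend on $T$. This proves (ii).

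Let $\kappa(T)$ be a cumulant as in (i). By multilinearity, the same argument gives
\[
\kappa(T+s)-\kappa(T)=b(s)+O(e^{-cT})
\]
uniformly in $s\in[0,1]$, with $b$ bounded. The function $b$ is additive, so $b(s)=\kappa_1s$. Thus $\kappa(T)-\kappa_1T$ converges exponentially fast.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cons}]
Write $\bar\lambda(\theta)=\lambda_0(\theta;\bar N)$ and $x_i=\bar\lambda^i(\theta)/\bar\lambda^i(\theta_0)$. Compensation gives
\[
\Y(\theta_0)-\Y(\theta)=\sum_iE\big[\bar\lambda^i(\theta_0)(x_i-1-\log x_i)\big],\qquad
g=\sum_iE\Big[\frac{(\partial_\theta\bar\lambda^i(\theta_0))^{\otimes2}}{\bar\lambda^i(\theta_0)}\Big].
\]
The process $\bar N$ has an independent Poisson component with positive rates. Hence $a+\int f\,d\bar N=0$ a.s.\ forces $f=0$ a.e.\ and $a=0$. By [A2], $\theta_0$ is the unique maximizer of $\Y$ and $g$ is positive definite. The limit of the variance follows from the martingale isometry and Lemma \ref{local}.

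Proposition \ref{cum}(i) gives $\|\partial_\theta^j(l_T-T\Y)(\theta)\|_{L^r}\le C\sqrt T$ for all $j$ and $r$. Sobolev's inequality on finitely many balls covering $\Theta$ gives the same bound for the supremum over $\Theta$. Hence $P[\Omega_T^c]=O(T^{-\infty})$.

Put $\bar\psi=\Xi\,\partial_\theta\Y$ and $H=\Xi(\theta_0)g$. Then $\bar\psi(\theta_0)=0$ and $\partial_\theta\bar\psi(\theta_0)=-H$. Choose $U$ so that $I+H^{-1}\partial_\theta\bar\psi$ has operator norm at most $1/4$ on $U$. On $\Omega_T$, the map
\[
\theta\mapsto\theta+T^{-1}H^{-1}(\psi_T(\theta)-v)
\]
has derivative of norm at most $1/2$ on $U$, and it moves $\theta_0$ by $O(T^{-1/2+\ep})$. The contraction principle and $\det H>0$ give the assertions on $\psi_T$ and $\theta^v$. Finally, $l_T/T$ is uniformly close to $\Y$ on $\Omega_T$. So $\mle$ is interior to $U$ and solves $\psi_T=0$.
\end{proof}

\subsection{Proofs of Subsection 3.1}
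\begin{proof}[Proof of Proposition \ref{low}]
Split $(0,T]$ into $n$ blocks of equal length $M\in[T^\ep,2T^\ep]$. Let $Y_l$ be the increment of $Z_t-t\bar Z$ over the $l$-th block, computed from $N^{[(l-2)M\vee0]}$ instead of $N$. Replace $Y_l$ by zero if $|Y_l|>T^{2\ep}$. Put
\[
\tilde S=T^{-1/2}\sum_lY_l,\qquad\tilde\Psi=f\big(W_T(\eta;N^{[T-M]})\big).
\]
By Lemma \ref{local}, $S_T-\tilde S$ and $\Psi-\tilde\Psi$ are $O(T^{-\infty})$ in every $L^r$. We may therefore pass between the two versions in the expectation to be expanded, and in any fixed cumulant. The variable $Y_l$ depends only on the clusters started in blocks $l-1$ and $l$, and $\tilde\Psi$ only on those started in block $n$.

For complex $x$ with $|x|\le T^{1/2-3\ep}$, let $X_l=e^{x'Y_l/\sqrt T}-1$, so that $|X_l|\le1/6$ for large $T$. Put $F_l=E\prod_{i\le l}(1+X_i)$ and $F_0=F_{-1}=1$. Expand the product and sort its terms by the length of the last run of factors $X_i$ ending at $l$. Independence gives
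\[
F_l=F_{l-1}+\sum_{j=1}^lE[X_l\cdots X_{l-j+1}]F_{l-j-1},\qquad
E[\tilde\Psi e^{x'\tilde S}]=\sum_{j=0}^nE[\tilde\Psi X_n\cdots X_{n-j+1}]F_{n-j-1}.
\]
By induction, $F_l\ne0$ and $|F_l/F_{l-1}-1|\le\sum_{j\ge1}(2/6)^j=1/2$. Thus $\log F_n(x)$ and $R(x)=E[\tilde\Psi e^{x'\tilde S}]/F_n(x)$ are analytic on this ball, with
\[
|\log F_n|\le T,\qquad|R|\le3E[\tilde\Psi].
\]
Their Taylor coefficients are, respectively, the cumulants of $\tilde S$ and the joint cumulants of $\tilde\Psi$ with $\tilde S$. For $x=O(T^\ep)$, Cauchy's estimates and Proposition \ref{cum}(i) give
\begin{align*}
\log F_n(x)&=\tfrac12x'\Sigma x+\sum_{j=1}^kT^{-j/2}b_j(x)+O\big(T^{-\frac{k+1}2+C\ep}\big),\\
R(x)&=\sum_{j=0}^k\frac{T^{-j/2}}{j!}\sum_{|\gamma|=j}x_{a_1}\cdots x_{a_j}\kappa[\Psi,Z_T^\gamma]+O\big(T^{-\frac{k+1}2+C\ep}E[\Psi]\big)+O(T^{-\infty}),
\end{align*}
with fixed polynomials $b_j$. They also bound the $j$-th term of $R$ by $CT^{-j/2+C\ep}E[\Psi]+O(T^{-\infty})$.

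On the unit polydisc around $i\xi$ we have $|e^{x'\Sigma x/2}|\le C$, because $\Sigma\ge0$. There, expand $e^{\log F_n}R$ in powers of $T^{-1/2}$ up to order $k$. Apply $\pi(\partial_x)$ at $x=i\xi$, and bound the derivatives of the remainder by Cauchy's formula. This gives the assertion.
\end{proof}

We next study the effect on $\psi_T$ of inserting points. For an interval $I$ and a configuration $\omega$, put
\[
\Lambda(I,\omega)=\sum_{t\in\omega}e^{-c_0\dist(t,I)/2}.
\]
A \emph{window} is an interval $I=(\tau,\tau+s_0+1]\subset(0,T/2]$. A \emph{pattern} is a quadruple $(i,j,s_-,s_+)$ with $0<s_-<s_+<s_0$. It is \emph{realized} in $I$ by a point of type $j$ at some $t_0\in(\tau,\tau+1]$ together with a point of type $i$ at $t_0+s$, where $s\in[s_-,s_+]$.

\begin{lemma}\label{window}
There are $s_0$, $\Lambda_0\in(0,1)$ and finitely many patterns with the following property. Let $T$ be large, $\theta\in U$, $I$ a window, and $\omega$ a finite configuration in $(0,T]$ with $\Lambda(I,\omega)\le\Lambda_0$.
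\begin{enumerate}
\item[\rm(i)] Adding to $\omega$ a point of type $j$ in $I$ changes $\psi_T^{(1)}$ by $e_j+O(e^{-cT})$ and $\psi_T^{(2)}$ by $O(1)$. Here $e_j$ is the $j$-th unit vector.
\item[\rm(ii)] For each $b\in\R^{d'}$ there is one of the patterns such that, if any realization of it in $I$ is added to $\omega$, then
\[
c|b|\le|b'\partial_s\psi_T^{(2)}|\le C|b|,\qquad|\partial_s\psi_T^{(1)}|\le Ce^{-cT}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The assertions about $\psi_T^{(1)}$ follow from (\ref{psi}). Let
\[
v_{ij}(s;\theta)=\frac{\partial_\eta h_{ij}(s;\eta)}{\mu_i+h_{ij}(s;\eta)}.
\]
These functions tend to zero as $s\to\infty$. By [A2], for each $b\ne0$ some $b'v_{ij}(\cdot;\theta_0)$ is therefore nonconstant. By compactness of the unit sphere, we can choose finitely many patterns, $c_1>0$ and $U$ as follows: for each $b$, one pattern satisfies $|b'\partial_sv_{ij}|\ge c_1|b|$ on $[s_-,s_+]\times U$.

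If $i(t)$ is the type of the point $t$, then
\[
\psi_T^{(2)}=\sum_t\frac{\partial_\eta\lambda_t^{i(t)}}{\lambda_t^{i(t)}}-\sum_t\sum_l\int_0^{T-t}\partial_\eta h_{l,i(t)}(u;\eta)\,du .
\]
Write $\Lambda=\Lambda(I,\omega)$. As $\Lambda<1$, $\omega$ has no point in $I$. The $s$-derivative of the second sum is $O(e^{-cT})$. In the first sum, the point $t_0+s$ contributes $\partial_sv_{ij}+O(\Lambda)$ to the derivative, and earlier points contribute nothing. The later points contribute at most
\[
C\sum_{t\in\omega}e^{-c_0\dist(t,I)}\Big(1+\sum_{t'\in\omega,\,t'<t}e^{-c_0(t-t')}\Big)\le C\Lambda(1+\Lambda),
\]
since $\dist(t',I)\le\dist(t,I)+t-t'$. Taking $\Lambda_0$ small proves (ii). The same bound controls the change in the later terms in (i), and the terms of the new point are bounded.
\end{proof}

Now let $M=T^\ep$, $n=\lfloor T/(5M)\rfloor$ and $I_l=(2lM,2lM+s_0+1]$ for $1\le l\le n$. Let $\Pi_l$ be the restriction of $\Pi$ to $I_l$.

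\begin{lemma}\label{many}
With probability $1-O(T^{-\infty})$, for each pattern there are at least $cn$ indices $l$ such that $\Lambda(I_l,N-\Pi_l)\le\Lambda_0$ and $\Pi_l$ is a realization of that pattern.
\end{lemma}
\begin{proof}
Split $\Lambda(I_l,N-\Pi_l)=\Lambda_l^{\rm near}+\Lambda_l^{\rm far}$, where the first term comes from the clusters started in $((2l-1)M,(2l+1)M]$. The exponential tail of the cluster duration gives $\max_l\Lambda_l^{\rm far}\le\Lambda_0/2$ with probability $1-O(T^{-\infty})$. All the variables $\Lambda_l^{\rm near}$ and $\Pi_l$ are independent, and $\Pi_l$ realizes a given pattern with a fixed positive probability. By Hoeffding's inequality it suffices to bound $P[\Lambda_l^{\rm near}\le\Lambda_0/2]$ from below.

Fix a large $R$. Among the clusters entering $\Lambda_l^{\rm near}$, the number having a point within distance $R$ of $I_l$ is Poisson with mean at most $C_R$. The remaining clusters are independent of these, and their expected contribution is at most $Ce^{-c_0R/2}\le\Lambda_0/4$. So the probability is at least $e^{-C_R}/2$.
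\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Let $\omega_0$ be the restriction of $N-\sum_l\Pi_l$ to $(0,T]$. Given $\omega_0$, the $\Pi_l$ are independent Poisson processes. Put
\[
D_l=\psi_T(\theta;\omega_0+\Pi_l)-\psi_T(\theta;\omega_0).
\]
The compensator term of $l_T$ is affine in the configuration, and each point is within distance $M/2$ of at most one window. On $\{|N_T|\le T^2\}$ this gives
\[
\psi_T(\theta)=\psi_T(\theta;\omega_0)+\sum_lD_l+O(T^Ce^{-cM}),
\]
and the same relation for the $\theta$-derivative. Likewise $\Psi=f(W_T(\eta;\omega_0))+O(T^Ce^{-cT})$. All these variables have moments bounded by powers of $T$. We may therefore substitute the approximations at a cost of $O(T^{-\infty})$.

Expanding the determinant gives $O(n^p)$ terms, each of which involves at most $p$ of the $\Pi_l$. Condition on $\omega_0$. By Lemma \ref{many} it suffices to prove
\begin{equation}\label{cramer}
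\big|E[e^{iu'D_l}\mid\omega_0]\big|\le1-c\min(1,|u|^2)\qquad\text{if }\Lambda(I_l,\omega_0)\le\Lambda_0 .
\end{equation}
Indeed, the product of $cn-p$ such factors is at most $e^{-cT^\ep}$.

Write $u=(a,b)$ and fix a small $c_2>0$. Suppose first that $|b|<c_2|a|$, and choose $j$ with $|a_j|$ maximal. If $\Pi_l$ is empty, then $u'D_l=0$. If $\Pi_l$ is a single point of type $j$, Lemma \ref{window}(i) gives $|u'D_l-a_j|\le|a_j|/2$. Since $|a_j|\le\pi$, the phase is then at distance at least $|a_j|/2$ from $2\pi\Z$. Both events have fixed positive probability, and (\ref{cramer}) follows.

Suppose next that $|b|\ge c_2|a|$. With fixed positive probability, $\Pi_l$ realizes the pattern associated with $b$. Given this event and $t_0$, the lag $s$ is uniform on $[s_-,s_+]$. By Lemma \ref{window}(ii), $u'D_l$ is monotone in $s$, with slope of modulus between $c|b|$ and $C|b|$. Its law modulo $2\pi$ therefore has a density bounded by $Q=C\max(1,1/|b|)$. Such a law puts mass at least $1/2$ outside every arc of length $1/(2Q)$. So its first Fourier coefficient has modulus at most $1-cQ^{-2}$, which proves (\ref{cramer}).
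\end{proof}

\subsection{Proofs of Subsection 3.2}
\begin{lemma}\label{avg}
Let $r$ be Borel on $\T^d\times U_2$ with $\sup_\eta\|r(\cdot;\eta)\|_{L^1}<\infty$.
\begin{enumerate}
\item[\rm(i)] $\displaystyle\int|[r]_T(z)|(1+|z|)^{-p-1}dz\le C\min\Big(\sup_\eta\|r(\cdot;\eta)\|_{L^1},\ T^{d'/2}\!\int_{U_2}\|r(\cdot;\eta)\|_{L^1}d\eta\Big)$.
\item[\rm(ii)] Suppose that $\int r(y;\eta)dy\to\bar r$ as $\eta\to\eta_0$ outside a null set. Then $\int\chi\,[r]_T\,dz\to\bar r\int\chi\,dz$ for every continuous rapidly decreasing $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $z=(z^{(1)},z^{(2)})\in\R^d\times\R^{d'}$ and fix $z^{(2)}$. The map $z^{(1)}\mapsto Tm(\theta_z)$ is affine with linear part $\sqrt T(I-K(\eta_z))^{-1}$. The preimages of the unit cubes tile $\R^d$ by \emph{period cells} of diameter $O(T^{-1/2})$. On each cell, the average of a periodic function equals its integral over $\T^d$. Summing over the cells and integrating in $z^{(2)}$ gives (i). For compactly supported $\chi$, (ii) follows in the same way by uniform continuity, and (i) controls the tails.
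\end{proof}

\begin{proof}[Proof of Proposition \ref{moll}]
\emph{Step 1: the Kac--Rice formula.} On $\Omega_T$, the change of variables $v=\psi_T(\theta)$ shows that, given $N$, the vector $\theta^V$ has density
\[
J_T(\theta)\,\varphi_{\delta_1}(\psi_T^{(1)}(\theta))\,\varphi_\delta(\psi_T^{(2)}(\theta))
\]
on $U$. This density vanishes outside $\{\theta_z:|z|\le T^{2\ep}\}$. All integrands below have $L^2$ norms bounded by powers of $T$. So the indicator of $\Omega_T$ can be inserted or removed at a cost of $O(T^{-\infty})$. It remains to expand, for $|z|\le T^{2\ep}$ and $\theta=\theta_z$,
\[
\mathfrak p(z)=T^{-p/2}E\big[J_T\,\varphi_{\delta_1}(\psi_T^{(1)})\,\varphi_\delta(\psi_T^{(2)})\big].
\]
As $N_T\in\Z^d$,
\[
\Psi:=\varphi^{\rm per}_{\delta_1}(\psi_T^{(1)})=\varphi_{\delta_1}^{\rm per}(W_T(\eta)-Tm(\theta)),\qquad
\kappa[\Psi,Z_T^\gamma]=[\rho^{\delta_1}_{T,\gamma}]_T(z).
\]
The function $\rho^{\delta_1}_{T,\emptyset}(\cdot;\eta)$ is a probability density. By Lemma \ref{avg}(i), $\int_{|z|\le T^{2\ep}}E[\Psi]dz=O(T^{C\ep})$. Hence we may discard any error of size $O(T^{-(k+1)/2+C\ep}E[\Psi])+O(T^{-\infty})$. We write $\approx$ for equality up to such an error.

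\emph{Step 2: Fourier inversion.} The function $\varsigma(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{ia'x}da$ is Lipschitz, equals one at zero, and vanishes on $\Z^d\setminus\{0\}$. Therefore
\[
\varphi_{\delta_1}(x)=\varphi^{\rm per}_{\delta_1}(x)\big(\varsigma(x)+O(\delta_1)\big).
\]
We have $\delta_1\varphi_\delta\le C\delta$, and $|J_T|\le CT^p$ on $\Omega_T$. By the choice of $A$, with $u=(a,b)$,
\[
\mathfrak p(z)\approx\frac{T^{-p/2}}{(2\pi)^p}\int_{[-\pi,\pi]^d\times\R^{d'}}\hat\varphi(\delta b)\,E\big[\Psi J_Te^{iu'\psi_T}\big]du .
\]
The region $|b|\ge\delta^{-2}$ is negligible because $\hat\varphi$ decreases rapidly. The rest of the region $|u|\ge T^{-1/2+\ep}$ is negligible by Proposition \ref{high}. In the remaining region $\hat\varphi(\delta b)=1+O(\delta)$. Thus
\begin{equation}\label{inv}
\mathfrak p(z)\approx(2\pi)^{-p}\int_{|\zeta|\le T^\ep}E\big[\Psi\,T^{-p}J_T(\theta_z)\,e^{i\zeta'\psi_T(\theta_z)/\sqrt T}\big]d\zeta .
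\end{equation}

\emph{Step 3: Taylor expansion.} On $\Omega_T$, the derivatives of $\psi_T-T\bar\psi$ up to order $k+1$ are $O(T^{1/2+\ep})$. At $\theta_0$, those up to order $k$ are linear functions of $\sqrt T\,S_T$. Let $S_T^{(1)}=T^{-1/2}\partial_\theta l_T(\theta_0)$ and $\xi=\Xi(\theta_0)'\zeta$. Expanding $\bar\psi$ and $\psi_T-T\bar\psi$ at $\theta_0$ gives, on $\Omega_T$,
\[
T^{-p}J_Te^{i\zeta'\psi_T/\sqrt T}=\det H\;e^{i\xi'(S_T^{(1)}-gz)}\Big(1+\sum_{j=1}^kT^{-j/2}R_j(z,\xi,S_T)\Big)+O\big(T^{-\frac{k+1}2+C\ep}\big).
\]
The $R_j$ are polynomials independent of $T$ and $k$. Insert this in (\ref{inv}), and apply Proposition \ref{low} with order $k-j$ to the $j$-th term. Since $\det H\,d\zeta=\det g\,d\xi$, we obtain
\[
\mathfrak p(z)\approx\sum_{j=0}^kT^{-j/2}\sum_{|\gamma|\le j}[\rho^{\delta_1}_{T,\gamma}]_T(z)\,
\frac{\det g}{(2\pi)^p}\int_{\R^p}R_{j,\gamma}(z,\xi)\,e^{-i\xi'gz-\xi'g\xi/2}d\xi
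\]
with polynomials $R_{j,\gamma}$. The extension of the integral to $\R^p$ costs $O(T^{-\infty})$. The last factor, including its constant, has the form $P_{j,\gamma}(z)\phi(z;g^{-1})$, and this defines $P_{j,\gamma}$. The polynomials $1$ and $i\xi_a$ yield $1$ and $z_a$, respectively. Finally, the resulting expression has mass $O(T^{-\infty})$ on $|z|>T^{2\ep}$.
\end{proof}

\subsection{Proofs of Subsection 3.3}
We first assume [A3]. Define a signed measure on $\R^d$ by $\nu_T^\eta(f)=\kappa[f(W_T(\eta)),Z_T^\gamma]$, for a fixed $\gamma$. Together with Proposition \ref{reg} we prove that, for every $B$, there is $A$ with
\begin{equation}\label{shift}
\sup_{\eta\in U_2}\sup_{|v|\le T^{-A}}\|\nu_T^\eta(\cdot-v)-\nu_T^\eta\|=O(T^{-B}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{reg} and of (\ref{shift}) under {\rm[A3]}]
\emph{Step 1: non-degeneracy.} Let $y$ be the vector of the positions of the points of $\Pi$ in $(0,T]$. A point $t$ of type $j$ gives the column $(I-K)^{-1}h_{\cdot j}(T-t;\eta)$ of the matrix $\partial_yW_T=\partial_y\psi_T^{(1)}$.

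Take $L=B_1\log T$ with $B_1$ large, and split $[T-L,T-1]$ into $2n_0$ equal intervals. With probability $1-O(T^{-B})$, every $\Pi^j$ has a point in each of them. Selecting every other point and using [A3], we get
\begin{equation}\label{nd1}
|a'\partial_yW_T(\eta)|\ge T^{-B_2}|a|\qquad(a\in\R^d,\ \eta\in U_2)
\end{equation}
for some $B_2$. By Lemmas \ref{window} and \ref{many}, with probability $1-O(T^{-\infty})$ the following holds for every $b$ and every $\theta\in U$: some point $t$ of $\Pi$ satisfies $|b'\partial_t\psi_T^{(2)}|\ge c|b|$ and $|\partial_t\psi_T^{(1)}|\le Ce^{-cT}$. Also $|\partial_y\psi_T^{(2)}|\le T^C$ when $|N_T|\le T^2$. Hence, for $u=(a,b)$ and some $B_3$,
\begin{equation}\label{nd2}
|u'\partial_y\psi_T(\mle)|\ge\max\big(T^{-B_2}|a|-T^C|b|,\ c|b|-Ce^{-cT}|a|\big)\ge T^{-B_3}|u|.
\end{equation}
Here the derivative is taken with $\theta$ held fixed.

Call the configuration \emph{good} if it satisfies the bounds defining $\Omega_T$ with $T^{1/2+\ep}/2$ in place of $T^{1/2+\ep}$, and in addition the relevant lower bound. This is (\ref{nd2}) for Proposition \ref{reg}, and (\ref{nd1}) at the given $\eta$ for (\ref{shift}). The configuration is good with probability $1-O(T^{-B})$.

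\emph{Step 2: conditioning.} Divide $(0,T]$ into equal cells of length $r$ of order $T^{-A_1}$. Let $\mathscr G$ be generated by $N-\Pi$ and by the numbers of points of each $\Pi^j$ in each cell. Let $\mathcal E\in\mathscr G$ be the event that $P[\text{good}\mid\mathscr G]>0$ and that no cell contains both a point of $\Pi$ and another point of $N$. Then $P[\mathcal E^c]=O(T^{-B}+Tr)$.

On $\mathcal E$, the conditional law of $y$ is uniform on a cube $Q$ of side $r$ and dimension at most $CT^2$. No two points cross as $y$ varies in $Q$. So $l_T$ and $W_T$ are smooth in $(\theta,y)$, and their derivatives of any fixed order are bounded by $T^C$, with $C$ independent of $A_1$. Some point of $Q$ is good. Thus, if $A_1$ is large, every $y\in Q$ gives a configuration in $\Omega_T$, and $\theta^v(y)$ is smooth with derivatives bounded by $T^C$. Moreover, the relevant lower bound holds up to a factor $1/2$ for all $y\in Q$. In the case of (\ref{nd2}) it holds at $\theta^v(y)$ for all $|v|\le r$. We also take $A_1\ge B+1$.

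\emph{Step 3: integration by parts.} Let $\mathsf M=\partial_y\psi_T$, evaluated at $\theta^v(y)$. Implicit differentiation gives
\[
\partial_v\theta^v=(\partial_\theta\psi_T)^{-1},\qquad\partial_y\theta^v=-(\partial_\theta\psi_T)^{-1}\mathsf M .
\]
Hence, for smooth $f$,
\[
\partial_v[f(\theta^v)]=\partial_y[f(\theta^v)]\,\mathsf b,\qquad\mathsf b=-\mathsf M'(\mathsf M\mathsf M')^{-1},
\]
and $|\mathsf b|+|\partial_y\mathsf b|\le T^C$. Integrate by parts in each coordinate of $Q$, keeping the boundary terms. For $|f|\le1$ and $|v|\le r$, this gives on $\mathcal E$
\[
\big|\partial_vE[f(\theta^v)\mid\mathscr G]\big|\le T^C/r .
\]
The total variation norm can be computed on smooth functions. Integrating in $v$ and taking $A$ large proves Proposition \ref{reg}.

For (\ref{shift}), use (\ref{G}) and take $\mathsf M=\partial_yW_T(\eta)$. Then
\[
G_{T,\gamma}\,\partial_v[f(W_T+v)]=\partial_y[f(W_T+v)]\,\mathsf b,\qquad\mathsf b=G_{T,\gamma}\,\mathsf M'(\mathsf M\mathsf M')^{-1},
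\]
and the same integration by parts applies on $\mathcal E$. The complement contributes at most $2\|G_{T,\gamma}\|_{L^2}P[\mathcal E^c]^{1/2}=O(T^{C-B/2})$, where $C$ depends only on $\gamma$. Since $B$ is arbitrary, (\ref{shift}) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coef} under {\rm[A3]}]
Let $T\le T'\le2T$ and $\delta=(2T)^{-A}$. By (\ref{shift}), convolution with $\varphi_\delta$ changes $\nu^\eta_T$ and $\nu^\eta_{T'}$ by $O(T^{-B})$ in norm. By Proposition \ref{cum}(ii),
\[
\|(\nu^\eta_T-\nu^\eta_{T'})*\varphi_\delta\|\le C\delta^{-1}e^{-cT}.
\]
So $\|\nu_T^\eta-\nu^\eta_{T'}\|=O(T^{-B})$. Summing over dyadic intervals gives a limit $\nu^\eta$, with $\sup_\eta\|\nu^\eta\|<\infty$ and
\begin{equation}\label{limit}
\sup_{\eta}\sup_{|v|\le T^{-A}}\|\nu_T^\eta(\cdot-v)-\nu^\eta\|=O(T^{-B}).
\end{equation}
The measures $\nu_T^\eta*\varphi_\delta$ have densities depending continuously on $\eta$ in $L^1$, and they converge to $\nu^\eta$ uniformly in $\eta$. Hence $\nu^\eta$ also has such a density. Let $\rho_\gamma(\cdot;\eta)$ be a jointly Borel version of its periodization.

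Averaging (\ref{limit}) over $v$ gives $\|\rho^\delta_{T,\gamma}(\cdot;\eta)-\rho_\gamma(\cdot;\eta)\|_{L^1}=O(T^{-B})$ for $\delta\le T^{-A}$. Now apply Lemma \ref{avg}(i). Proposition \ref{cum}(ii) identifies $\rho_\emptyset$. For $\gamma\ne\emptyset$ the total mass is $\kappa[1,Z_T^\gamma]=0$.
\end{proof}

\begin{proof}[Proof of Propositions \ref{reg} and \ref{coef} for the exponential model with $\det\alpha_0=0$]
Let
\[
E_t=\{\eta\in U_2:|\det\alpha|\le t\}.
\]
If $\eta\in E_t$, some row of $\alpha$ is within $t^{1/d}$ of the span of the preceding rows. So $E_t$ has Lebesgue measure $O(t^{1/d})$.

For $\eta\notin E_0$, let $R(\eta)$ be the inverse square root of the Gram matrix of the rows of $(I-K)^{-1}h$ in $L^2([0,1])$. Then $h^\circ=R(I-K)^{-1}h$ has orthonormal rows. The entries of its $j$-th column solve $\prod_i(\partial_s+\beta_{ij})f=0$, and the $\beta_{ij}$ range over a compact subset of $(0,\infty)$. By compactness, every solution satisfies
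\[
|f(s)|+|\partial_sf(s)|\le Ce^{-cs}\|f\|_{L^2([0,1])}.
\]
Taking $s=0$ shows that $|R(\eta)|\le C/|\det\alpha|$. Moreover, $|h^\circ|+|\partial_sh^\circ|\le Ce^{-cs}$, and (\ref{ode}) shows that $h^\circ$ satisfies the inequality in [A3]. These last two bounds are uniform in $\eta\notin E_0$.

They are the only properties of the kernel of $W_T$ used in the proofs of Proposition \ref{cum}(ii), (\ref{shift}) and (\ref{limit}). So those results hold for $R(\eta)W_T(\eta)$, uniformly in $\eta\notin E_0$. Apply $R(\eta)^{-1}$, which preserves the norms of measures, and periodize. We obtain functions $\rho_\gamma(\cdot;\eta)$, bounded in $L^1$ uniformly in $\eta\notin E_0$, with
\[
\|\rho^\delta_{T,\gamma}(\cdot;\eta)-\rho_\gamma(\cdot;\eta)\|_{L^1}=O(T^{-B})\qquad\text{for }\delta\le cT^{-A}|\det\alpha|.
\]
Set $\rho_\gamma=0$ on the null set $E_0$. By (\ref{G}), $\|\rho_{T,\gamma}^\delta(\cdot;\eta)\|_{L^1}\le T^C$ for all $\eta$ and $\delta$. Use the second bound of Lemma \ref{avg}(i) on $E_{T^{-A_0}}$, with $A_0$ large, and the first bound on its complement. This proves Proposition \ref{coef}.

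The proof of Proposition \ref{moll} did not use [A3]. Apply it with $k$ large. With Lemma \ref{avg}(i), it shows that the $\eta$-component of $\theta^V$ lies in $E_t$ with probability at most $T^Ct^{1/d}+O(T^{-B})$, where $C$ is independent of $\delta$. On $\Omega_T$ we have $|\theta^V-\mle|\le C\delta$. Taking $t=2T^{-A_0}$ and $\delta$ much smaller gives
\[
P\big[|\det\hat\alpha_T|\le T^{-A_0}\big]=O(T^{-B})
\]
for large $A_0$. Outside this event, (\ref{detbound}) replaces [A3] and yields (\ref{nd1}) at $\hat\eta_T$, hence (\ref{nd2}). Steps 2 and 3 of the proof of Proposition \ref{reg} then apply unchanged.
\end{proof}

\subsection{Proofs of Section 4}
\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{moll} with $k+1$ in place of $k$, and with $A$ large enough for Propositions \ref{reg} and \ref{coef}. Together they give
\[
\|\mathcal L(\hat z_T)-q^*_{T,k+1}dz\|=O(T^{-(k+2)/2+C\ep}).
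\]
On $|z|\le T^{2\ep}$ the weight $(1+|z|)^L$ is $O(T^{2L\ep})$. Outside this ball both measures have weighted mass $O(T^{-\infty})$, by Proposition \ref{cons}, the bound $|\hat z_T|\le C\sqrt T$, and Lemma \ref{avg}(i). For small $\ep$ the weighted error is therefore $O(T^{-(k+1)/2})$. By Lemma \ref{avg}(i), the last term of $q^*_{T,k+1}$ has weighted mass $O(T^{-(k+1)/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Up to an exponentially small error, $q^*_{T,k}-q_{T,k}$ is a finite sum of terms
\[
T^{-j/2}\chi(\theta_z)P(z)\phi(z;g^{-1})[r]_T(z).
\]
Here $P$ is a polynomial, $\chi$ is a smooth cutoff supported in the interior of $U$ and equal to one near $\theta_0$, and $r(\cdot;\eta)$ has mean zero and bounded $L^1$ norm.

By averaging successively over $y_1,\dots,y_d$, write $r$ as a sum of $d$ functions, the $i$-th of which has mean zero in $y_i$. Repeatedly taking primitives of mean zero gives $r=\sum_i\partial_{y_i}^\Gamma r_i$ with $\|r_i\|_{L^1}\le C\|r\|_{L^1}$. For fixed $\eta$, the operator $\partial_{y_i}$ corresponds to $T^{-1/2}\sum_l(I-K)_{li}\partial_{z_l}$. Integrating by parts $\Gamma$ times against $f$ and using Lemma \ref{avg}(i) gives $O(T^{-\Gamma/2})$. This proves the first assertion.

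For a convex set $D$, apply Theorem \ref{main} with $k=0$, and put $F(z)=1_D(z)1_U(\theta_z)\phi(z;g^{-1})$. On each period cell, $\rho-1$ has mean zero and mean modulus at most two. Hence $|\int F\,[\rho-1]_T\,dz|$ is at most twice the integral over $z$ of the oscillation of $F$ on the ball of radius $CT^{-1/2}$ around $z$. This integral is $O(T^{-1/2})$. Indeed, for a nondegenerate Gaussian measure, the $t$-neighborhood of the boundary of a convex set has measure $O(t)$, uniformly in the set \cite[Section 3]{BR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\varpi=E[e^{2\pi iW^1(\eta_0)}]$. The variable $W^1(\eta_0)$ is a sum of nonnegative contributions of the clusters, and the clusters form a Poisson process. Let $\mathsf n$ be the intensity measure of these contributions. Campbell's formula gives
\[
|\varpi|=\exp\Big(-\int(1-\cos2\pi x)\,\mathsf n(dx)\Big)\ge\exp\big(-2\pi E[W^1(\eta_0)]\big)>0 .
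\]
Put $\mathsf e_T(z)=e^{2\pi iTm_1(\theta_z)}1_U(\theta_z)$ and $\Delta_T=\mathcal L(\hat z_T)-q_Tdz$. Use Theorem \ref{main} with $k=0$, and Lemma \ref{avg}(ii) with $r=e^{2\pi iy_1}(\rho-1)$. For every bounded continuous $\chi$ we get
\begin{equation}\label{res}
\int\chi\,\mathsf e_T\,d\Delta_T\longrightarrow\varpi\int\chi(z)\phi(z;g^{-1})dz .
\end{equation}

(i) Choose a nonzero $\chi\ge0$ in $C_c^\infty(\R^p)$. On its support, the derivatives of $\mathsf e_T$ of order $j$ are $O(T^{j/2})$. So the real and imaginary parts of $cT^{-\Gamma/2}\chi\mathsf e_T$ belong to $\mathscr E(\Gamma,0)$, and (\ref{res}) gives the claim.

(ii) Let $\ell(z)=\partial_\theta m_1(\theta_0)z$ and $Q(z)=\frac12z'\partial_\theta^2m_1(\theta_0)z$. Locally uniformly in $z$,
\[
\sqrt T\,\ell(z)=Tm_1(\theta_z)-Tm_1(\theta_0)-Q(z)+o(1).
\]
The Gaussian integral $\int e^{-2\pi iQ}\phi(z;g^{-1})dz$ is nonzero. Hence some $\chi\in C_c^\infty(\R)$ satisfies
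\[
\int\chi(\ell(z))e^{-2\pi iQ(z)}\phi(z;g^{-1})dz\ne0 .
\]
By (\ref{res}) and tightness, the modulus of $\int\chi(\ell)e^{2\pi i\sqrt T\ell}d\Delta_T$ has a positive limit. On the other hand, integration by parts on $\R$ bounds it by $C\sqrt T\sup_x|\Delta_T(D_x)|$.

(iii) Apply Theorem \ref{main} with $k=0$, and Lemma \ref{avg}(ii) with $r=|\rho-1|$. The hypothesis of the lemma holds by the continuity in Proposition \ref{coef}. The limit is at least $|\varpi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{marginal}]
Complete $(m,\Phi)$ to a smooth coordinate system near $\theta_0$. Let $\chi$ be a smooth cutoff, supported in this chart and in $U$, and equal to one near $\theta_0$. By Theorem \ref{main} and Proposition \ref{coef}, we may approximate the law of $\hat z_T$ by $\chi(\theta_z)q^*_{T,k}(z)$ with each $\rho_\gamma$ replaced by $\rho^\delta_{T,\gamma}$, where $\delta=T^{-A}$ and $A$ is large. By (\ref{G}),
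\[
\rho^\delta_{T,\gamma}(y;\eta)=\sum_{n\in\Z^d}\hat\varphi(2\pi\delta n)\,c_n(\eta)\,e^{2\pi in'y},\qquad
c_n(\eta)=E\big[G_{T,\gamma}e^{-2\pi in'W_T(\eta)}\big].
\]
The terms with $n=0$ give $q_{T,k}$, up to an exponentially small error.

Let $n\ne0$. The $\eta$-derivatives of $W_T$ have bounded moments of all orders. So $|\partial_\eta^jc_n|\le C_jT^C|n|^j$, with $C$ independent of $j$. Choose $i$ with $|n_i|$ maximal. In the new coordinates the phase is $2\pi Tn'm$, and $1_D(\Phi)$ does not depend on $m_i$. The $j$-th derivative of the remaining amplitude is at most $C_jT^C(\sqrt T+|n|)^j$. Integrating by parts $j$ times in $m_i$ therefore bounds the $n$-th integral by
\[
C_jT^C\Big(\frac{\sqrt T+|n|}{T|n|}\Big)^j\le C_j'\,T^{C-j/2}.
\]
Since $\sum_n|\hat\varphi(2\pi\delta n)|=O(\delta^{-d})$ and $j$ is arbitrary, the terms with $n\ne0$ sum to $O(T^{-\infty})$, uniformly in $D$.
\end{proof}

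\end{document}
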